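\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newcommand{\E}{\mathbb E}

\title{Pairwise $s$-cross-intersecting families\\ of arbitrary uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families $\mathcal A_1,\ldots,\mathcal A_m$ are \textit{pairwise $s$-cross-intersecting} if any two sets taken from different families share at least $s$ elements. Frankl and Kupavskii found the largest total size of two such families that are non-empty and $k$-uniform.

We find the maximum of $|\mathcal A_1|+\ldots+|\mathcal A_m|$ for non-empty pairwise $s$-cross-intersecting families $\mathcal A_l\subset\binom{[n]}{k_l}$, for every $m$, all $k_1\ge\ldots\ge k_m\ge s$ and all $n>k_1+k_2-s$. This settles a problem of Shi, Frankl and Qian in the whole range in which it was posed. The result also holds for weighted sums in which the first family has the largest weight.
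\end{abstract}
MSC classification: 05D05

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$, $[a,b)=[a,b-1]$ and $[n]=[1,n]$, and $\binom{[n]}{k}$ stands for the set of $k$-element subsets of $[n]$. A family of sets is \textit{$s$-intersecting} if any two of its members share at least $s$ elements. The study of such families goes back to Erd\H os, Ko and Rado \cite{EKR}, and the uniform case was completed by the following theorem.

\begin{thm}[Ahlswede and Khachatrian \cite{AK}]\label{thmak}
For $n>2k-s$, the largest size of an $s$-intersecting family in $\binom{[n]}k$ is attained by one of the Frankl families $\{A\in\binom{[n]}k:|A\cap[s+2r]|\ge s+r\}$.
\end{thm}

Families $\mathcal A,\mathcal B$ are \textit{$s$-cross-intersecting} if $|A\cap B|\ge s$ whenever $A\in\mathcal A$ and $B\in\mathcal B$. For $s=1$, the largest total size of two non-empty uniform families with this property was found by Hilton and Milner \cite{HM} and, for different uniformities, by Frankl and Tokushige \cite{FT}. For general $s$ one has the following.

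\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmfk}
Let $k>s\ge1$ and $n>2k-s$. Among non-empty $s$-cross-intersecting $\mathcal A,\mathcal B\subset\binom{[n]}k$, the sum $|\mathcal A|+|\mathcal B|$ is largest for $\mathcal A=\{A:|A\cap[k]|\ge s\}$ and $\mathcal B=\{[k]\}$.
\end{thm}

This bound is also contained in a theorem of Wang and Zhang \cite{WZ}, which allows two different uniformities.

We call $\mathcal A_1,\ldots,\mathcal A_m$ \textit{pairwise $s$-cross-intersecting} if $\mathcal A_l,\mathcal A_{l'}$ are $s$-cross-intersecting for all $l\ne l'$. Shi, Frankl and Qian \cite[Problem 4.5]{SFQ} asked about the largest total size of such non-empty families $\mathcal A_l\subset\binom{[n]}{k_l}$, where $k_1\ge\ldots\ge k_m$ and $n>k_1+k_2-s$. This is exactly the range in which the condition restricts every pair of families. Apart from $m=2$, the problem was solved for $s=1$ by Huang and Peng \cite{HP} and by Zhang and Feng \cite{ZF}, and for $k_1=\ldots=k_m$ by Li and Zhang \cite{LZ}. Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS} treated the stronger requirement $|A_1\cap\ldots\cap A_m|\ge s$ for $n\ge2k_1+k_{m-1}-s$.

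In this paper we solve the problem for all values of the parameters. Put $q=k_m$, $q_d=\min_{l\ne d}k_l$ and $R=\lfloor(n-s)/2\rfloor$. There are two kinds of constructions, and both clearly give non-empty pairwise $s$-cross-intersecting families.
\begin{itemize}
\item[$\mathbf H_d$] ($1\le d\le m$). The family $\mathcal A_d$ consists of all $k_d$-sets $A$ with $|A\cap[q_d]|\ge s$. For $l\ne d$, the family $\mathcal A_l$ consists of all $k_l$-sets that contain $[q_d]$.
\item[$\mathbf F_r$] ($0\le r\le R$). Each $\mathcal A_l$ consists of all $k_l$-sets $A$ that contain $[q]$ or satisfy both $|A\cap[q]|\ge s$ and $|A\cap[s+2r]|\ge s+r$.
\end{itemize}

\begin{thm}\label{thmmain}
Let $m\ge2$, $k_1\ge\ldots\ge k_m\ge s\ge1$ and $n>k_1+k_2-s$. Among non-empty pairwise $s$-cross-intersecting families $\mathcal A_l\subset\binom{[n]}{k_l}$, the maximum of $\sum_l|\mathcal A_l|$ is attained by one of
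$$\mathbf H_1,\ldots,\mathbf H_m,\ \mathbf F_0,\ldots,\mathbf F_R.$$
The same holds for $\sum_lc_l|\mathcal A_l|$ whenever $0<c_l\le c_1$ for all $l$.
\end{thm}

The answer suggested in \cite{SFQ} was the better of $\mathbf H_1$ and $\mathbf F_0$. Theorem \ref{thmak} shows that other Frankl families are needed, and two further things can happen. First, for $n<k_1+k_2$ the large family need not be the one with the largest uniformity. For $s=5$, $n=11$ and uniformities $8,7,7$, the maximum is $160$ and is attained by $\mathbf H_2$, while $\mathbf H_1$ gives $132$ and the $\mathbf F_r$ give at most $153$. Second, for $r>q-s$ the construction $\mathbf F_r$ mixes a Frankl family with a Hilton--Milner type family, and it can beat all the others. For $s=2$, $n=9$, eight families of $5$-sets and one of $4$-sets, $\mathbf F_3$ gives $425$ and the other constructions give at most $423$.

We do not characterize the cases of equality, and we leave open whether the assumption $c_l\le c_1$ in the weighted statement can be dropped.

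\section{Preliminaries}

A \textit{walk} is an integer-valued function $g$ on an interval of integers with $|g(x+1)-g(x)|=1$. We call $x$ the time and $g(x)$ the height. All our walks satisfy $g(x)\equiv x-s+1\pmod 2$. Walks are compared pointwise, and $-g$ is the \textit{mirror image} of $g$.

A \textit{corridor} is the set of all walks on a given interval with $u\le g\le v$, where the functions $u,v$ may take infinite values and agree at the starting time. It \textit{lies below} the corridor given by $u',v'$ if $u\le u'$ and $v\le v'$. The first part of the next lemma is an instance of the monotone coupling of Holley \cite{Ho}. We need an explicit coupling that also respects mirror images.

\begin{lem}\label{lemcouple}
One can choose simultaneously a uniformly distributed random walk $g_{\mathcal C}$ from each non-empty corridor $\mathcal C$ so that, almost surely, the following holds.\\
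1. If $\mathcal C$ lies below $\mathcal C'$, then $g_{\mathcal C}\le g_{\mathcal C'}$.\\
2. If in $\mathcal C$ the step that follows a zero is determined by the time, then $g_{-\mathcal C}=-g_{\mathcal C}$.
\end{lem}

\begin{proof}
Take independent uniform variables $\eta_x\in[0,1]$ and build each walk step by step. At time $x$, let $\theta$ be the proportion of the possible continuations that begin with a step up. At non-negative heights step up iff $\eta_x<\theta$, and at negative heights iff $1-\eta_x<\theta$. The resulting walk is uniform. The rule is symmetric away from height $0$, which gives part 2.

By parity, two walks cannot cross without meeting. So for part 1 it suffices to show that $\theta\le\theta'$ when the heights are equal. Take a continuation $g$ in $\mathcal C$ that begins up and a continuation $g'$ in $\mathcal C'$ that begins down. Until they meet again we have $u\le u'\le g'<g\le v\le v'$, so we may exchange these parts. This map is injective, whence $\theta(1-\theta')\le(1-\theta)\theta'$.
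\end{proof}

In particular, if $\mathcal C$ lies below $\mathcal C'$, then the average of an increasing function over $\mathcal C$ is at most its average over $\mathcal C'$.

A family is \textit{shifted} if replacing an element of a member by a smaller element outside it always gives a member. It is standard that simultaneous shifting turns pairwise $s$-cross-intersecting families into shifted families of the same sizes with the same property (see \cite{Fr}). Following Frankl's random walk method \cite{Fr}, we associate with $A\subset[n]$ the walk
$$g_A(x)=2|A\cap[x]|-x-s+1,\qquad 0\le x\le n.$$

\begin{lem}[see \cite{Fr}]\label{lemshift}
If $\mathcal A,\mathcal B$ are shifted and $s$-cross-intersecting, then there are no $A\in\mathcal A$ and $B\in\mathcal B$ with $g_A\le-g_B$.
\end{lem}

\begin{proof}
The inequality $g_A\le-g_B$ says that $|A\cap B\cap[x]|-|[x]\setminus(A\cup B)|\le s-1$ for all $x$. Take such a pair with $|A\cap B|$ minimal, and let $y$ be the $s$-th element of $A\cap B$. The case $x=y$ gives an element $y'<y$ outside $A\cup B$. Replace $y$ by $y'$ in $A$. The left-hand side is unchanged for $x\ge y$ and is at most $s-1$ for $x<y$, contradicting minimality.
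\end{proof}

\section{Proof of Theorem \ref{thmmain}}

We prove the weighted statement and call $\sum c_l|\mathcal A_l|$ the \textit{value}. The walk of a $k_l$-set goes from height $1-s$ to height $e_l=2k_l-n-s+1$. Our assumptions give
\begin{equation}\label{eqe}
e_l\le-e_{l'}\ \text{ for }l\ne l',\qquad e_l\le-|e_1|\ \text{ for }l\ge2.
\end{equation}
We may assume that the families are shifted. Then $[k_l]\in\mathcal A_l$ for all $l$, and so every member of $\mathcal A_l$ has at least $s$ elements in $[q_l]$. We first dispose of a case in which $\mathcal A_m$ is the large family.

\begin{cla}\label{clalast}
If $|A\cap[2q-s]|\ge q$ for all $A\in\mathcal A_1\cup\ldots\cup\mathcal A_{m-1}$, then the value is at most that of $\mathbf H_m$ or that of $\mathbf F_{q-s}$.
\end{cla}

\begin{proof}
Consider the conditions $g(2q-s)\ge1$ and $g(q_m)\le q_m-s-1$. For $l<m$, let $\mathcal C_l$ be the corridor of the walks $g_A$ with $|A|=k_l$ that satisfy them. These are the sets that lie in the $l$-th family of $\mathbf F_{q-s}$ but not of $\mathbf H_m$. Let $\mathcal C_m$ be the corridor of the walks $-g_A$ with $|A|=q$ that satisfy them. These are the sets that lie in the $m$-th family of $\mathbf H_m$ but not of $\mathbf F_{q-s}$. All other members of our families are common to both constructions.

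Suppose that $\mathcal A_m$ uses a $\delta$-fraction of $\mathcal C_m$, where $\delta=0$ if $\mathcal C_m=\emptyset$. Since $\mathcal C_l$ lies below $\mathcal C_m$, Lemmas \ref{lemcouple} and \ref{lemshift} show that $\mathcal A_l$ uses at most a $(1-\delta)$-fraction of $\mathcal C_l$. Thus the value is at most a convex combination of the two values.
\end{proof}

If some member of $\mathcal A_m$ has fewer than $s$ elements in $[q]$, then $B=[s-1]\cup[q+1,2q-s+1]$ belongs to $\mathcal A_m$ by shiftedness. Every set $A$ with $|A\cap[2q-s]|<q$ satisfies $g_A\le-g_B$, so Claim \ref{clalast} applies. We may therefore assume that all our sets have at least $s$ elements in $[q]$. If $q=s$, we are inside $\mathbf F_0$, so let $q>s$.

The sets that contain $[q]$ contribute at most $\sum c_l\binom{n-q}{k_l-q}$. The walks of the remaining sets satisfy
$$|g(q)|\le q-s-1.$$
\textit{From now on we consider only walks that satisfy this condition, whenever they are defined at time $q$.} The condition is invariant under taking mirror images.

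A walk can vanish only at the times $z_i=s-1+2i\le n$ with $i\ge0$. We call these indices $i$ \textit{stations}. The \textit{pattern} of a walk is the set of those $r\in[0,R]$ for which $g(z_r+1)>0$. For $g=g_A$ this inequality means $|A\cap[s+2r]|\ge s+r$. Intervals used as patterns are understood to be intersected with $[0,R]$. Let $\Omega$ be the family of all patterns, and $X_r$ the family of those containing $r$. An \textit{up-set} is a family of patterns closed under taking supersets. For $\Phi\subset\Omega$, let $\nu_l(\Phi)$ be $c_l$ times the number of walks from $(0,1-s)$ to $(n,e_l)$ with pattern in $\Phi$, and put $\nu=\nu_1+\ldots+\nu_m$.

\begin{lem}\label{lemmain}
If $\Phi_1,\ldots,\Phi_m$ are pairwise $1$-cross-intersecting up-sets, then
$$\sum_l\nu_l(\Phi_l)\le\max\Big\{\max_d\nu_d(\Omega),\ \max_r\nu(X_r)\Big\}.$$
\end{lem}

Let us deduce the theorem. Let $\mathcal C_{l,S}$ be the corridor of the walks from $(0,1-s)$ to $(n,e_l)$ with pattern $S$. Choose walks as in Lemma \ref{lemcouple}, and let $\Phi_l$ be the up-set generated by those $S$ for which the walk chosen from $\mathcal C_{l,S}$ belongs to a member of $\mathcal A_l$. If $l\ne l'$ and $S\cap S'=\emptyset$, then $\mathcal C_{l,S}$ lies below $-\mathcal C_{l',S'}$ by \eqref{eqe}. The pattern determines the step after a zero, so the two chosen walks satisfy $g\le-g'$. By Lemma \ref{lemshift}, the $\Phi_l$ are pairwise $1$-cross-intersecting.

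The expectation of $\nu_l(\Phi_l)$ is at least $c_l|\{A\in\mathcal A_l:[q]\not\subset A\}|$. After adding the sets that contain $[q]$, the term $\nu(X_r)$ becomes the value of $\mathbf F_r$, and $\nu_d(\Omega)$ with $d<m$ becomes the value of $\mathbf H_d$. The term $\nu_m(\Omega)$ becomes the value of shifted non-empty pairwise $s$-cross-intersecting families to which Claim \ref{clalast} applies. Thus Theorem \ref{thmmain} follows from Lemma \ref{lemmain}.\\

To prove Lemma \ref{lemmain}, we cut walks at their zeros and compare the $\Phi_l$ with $X_Y$ for a suitable random $Y$. We begin with facts that do not involve the $\Phi_l$.

For a station $i$, let $\nu^i_l(\Phi)$ be $c_l$ times the number of walks from $(z_i,0)$ to $(n,e_l)$ whose pattern, a subset of $[i,R]$, lies in $\Phi$. Define $\bar\nu^i_l$ in the same way with endpoint $-e_l$. We also use an auxiliary index $0$, with $c_0=c_1$ and $e_0=-|e_1|$. Put $\nu^i_*=\nu^i_2+\ldots+\nu^i_m$ and $\nu^i=\nu^i_1+\nu^i_*$, and denote the total masses by $w_l(i)$, $w_*(i)$ and $w(i)$. Taking the mirror image complements the pattern in $[i,R]$. Hence $\bar\nu_l^i$ has mass $w_l(i)$, we have $w_0=w_1$, and
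\begin{equation}\label{eqdual}
\nu^i_l(\Phi)+\bar\nu^i_l(\Psi)\le w_l(i)\quad\text{for $1$-cross-intersecting families $\Phi,\Psi$ of subsets of $[i,R]$.}
\end{equation}
By induction on $x$, the number of walks from $(z_i,0)$ to $(x,h)$ does not increase with $|h|$. Since $c_l\le c_1$, this and \eqref{eqe} give $w_l\le w_1$.

Call a station $i$ \textit{early} if $w_*(i)>w_1(i)$, and \textit{late} otherwise. Call a sequence \textit{single-crossing} if no positive term comes after a negative one. This property is preserved when we form the sums of consecutive terms, repeat the first term, or delete terms or replace them by zeros.

For $h\ge0$, let $D_l(x,h)$ be $c_l$ times the sum of the numbers of walks from $(x,h)$ to $(n,e_l)$ and to $(n,-e_l)$. Put $D=D_1-D_2-\ldots-D_m$. By \eqref{eqe}, $D(n,\cdot)$ is single-crossing. Apart from the terms that are set to zero at time $q$, we have
\begin{equation}\label{eqfold}
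D(x,h)=D(x+1,|h-1|)+D(x+1,h+1),
\end{equation}
so every $D(x,\cdot)$ is single-crossing. If $i$ is early, then $D(z_i,0)<0$. Hence $D(z_i,\cdot)\le0$, and all smaller stations are early by \eqref{eqfold}. Thus the early stations are $0,\ldots,p-1$ for some $p\ge0$.

A walk \textit{returns} if it vanishes at a late station. This is the case if it is positive at some time after $z_{p-1}$ and ends at a non-positive height. Cut each returning walk at its first late zero. There $w_*\le w_1$, and Lemma \ref{lemcouple} applies to the remaining part. So for every up-set $\Phi$,
\begin{equation}\label{eqlate}
\nu^i_*(\Phi)\le\nu^i_0(\Phi)\le\bar\nu^i_1(\Phi)\quad\text{and}\quad\nu^i_1(\Phi)\le\bar\nu^i_0(\Phi)\qquad\text{if only returning walks are counted.}
\end{equation}
This stays true if we impose any condition on the walk up to time $z_{p-1}+1$.

A walk from an early station $i$ is \textit{long} if it vanishes at no further early station. A long walk is \textit{positive} if it begins with a step up, and \textit{negative} otherwise. We write $\nu_l^\pm,\bar\nu_l^\pm,w_l^\pm$ and so on for the parts of $\nu_l^i,\bar\nu_l^i,w_l(i)$ that come from such walks. Define two functions of $i$ by
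$$\alpha=w^+=w_1^++w_*^+,\qquad\beta=w_1^++w_1^-.$$
By \eqref{eqlate} we have $w_*^+\le w_0^+\le w_1^-$, so $\alpha\le\beta$. From $D(z_{p-1},\cdot)\le0$ we get $w_*^++w_*^-\ge\beta$, so $w^++w^-\ge2\alpha$.

Let $N_{ij}$ be the number of walks from $(z_i,0)$ to $(z_j,0)$ that are positive in between. For a function $B$ on the early stations put $(KB)(i)=2\sum_{i<j<p}N_{ij}B(j)$. For $y\le R$ and early $i$ define
$$\tilde B_y(i)=\begin{cases}2\nu^i(X_y),&i\le y,\\ w(i),&i>y,\end{cases}\qquad B_y(i)=\max\{\tilde B_y(i),2w_1(i)\}.$$
Note that $B_y(i)=w(i)$ for $i>y$. Cutting walks at the next early zero gives
\begin{equation}\label{eqrec}
2w_1=K(2w_1)+2\beta,\qquad w\ge Kw+2\alpha,\qquad\tilde B_y=K\tilde B_y+2\alpha\ \text{ on }[0,y]\text{ if $y$ is early.}
\end{equation}

\begin{lem}\label{lemsuper}
Let $0\le y\le R$.\\
1. If $y$ is late, then $B_y=2w_1$. If $y$ is early and $\nu^j(X_y)<w_1(j)$ for some $j\le y$, then $B_y=2w_1$ on $[0,j]$.\\
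2. We have $KB_y+2\alpha\le B_y$ at all early stations.
\end{lem}

\begin{proof}
By mirror symmetry, $\nu^i(X_y)-w_1(i)=\nu^i_*(X_y)-\bar\nu^i_1(X_y)$ for $i\le y$. If $y$ is late, this is non-positive by \eqref{eqlate}, and part 2 follows from \eqref{eqrec} and $\alpha\le\beta$.

Let $y$ be early. Count the walks from $(x,h)$ to $(n,e_l)$ with weight $c_l$ for each $l\ge2$, and the walks to $(n,-e_1)$ with weight $-c_1$. As a sequence in $h$, the total is single-crossing for $x=n$ by \eqref{eqe}, and hence also for $x=z_y+1$. Denote its terms with $h>0$ by $v(z_y+1,h)$, and extend $v$ to earlier times by the recursion \eqref{eqfold}. Then every $v(x,\cdot)$ is single-crossing, and $v(z_i,0)=\tilde B_y(i)-2w_1(i)$ for $i\le y$. So if $v(z_j,0)<0$, then $v\le0$ at all times up to $z_j$. This proves part 1.

Let $j\le y$ be the last station with $v(z_j,0)<0$, if there is one. Part 2 follows from \eqref{eqrec} except at the stations $i\le j$. At these,
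$$(KB_y+2\alpha-B_y)(i)=v(z_i,0)-2\sum_{i<i'\le j}N_{ii'}v(z_{i'},0).$$
The right-hand side is the sum of $v(z_j,|g(z_j)|)$ over the walks $g$ on $[z_i,z_j]$ whose only zero is at $z_i$. It is therefore non-positive.
\end{proof}

For $P\subset[0,i)$, where the station $i$ is clear from the context, we write $\Phi(P)=\{S\subset[i,R]:P\cup S\in\Phi\}$. The next lemma bounds an up-set in terms of its densities after a zero.

\begin{lem}\label{lempeel}
Let $i$ be early, $d\in[m]$, and let $\Delta$ be an up-set of subsets of $[i,R]$. For $y\in[i,R]$, let $\kappa(y)\in[0,1]$ satisfy $\bar\nu^y_d(\Delta(P))\le\kappa(y)w_d(y)$ for all $P\subset[i,y)$, with $\kappa(y)=1$ if $w_d(y)=0$. For a uniform $\xi\in[0,1]$, let $Y$ be the last $y\in[i,R]$ with $\kappa(y)<\xi$, and let $Y<i$ if there is none. Then
$$2w_d(i)+\sum_{l\in[m]\setminus\{d\}}\nu^i_l(\Delta)-\bar\nu^i_d(\Delta)\le\E B_Y(i).$$
\end{lem}

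\begin{proof}
For a function $f$ on the walks from $(z_i,0)$, let $V(f)$ be its integral with respect to $\sum_{l\in[m]\setminus\{d\}}\nu^i_l-\bar\nu^i_d$. Put $\mu_y=\min_{y'\ge y}\kappa(y')$ and $\mu_{R+1}=1$. Starting from $f_{R+1}=1_\Delta$, we define increasing functions $f_y$ with $0\le f_y\le\mu_y$ for $y=R,\ldots,i$.

For a walk $u$ on $[z_i,z_y]$, let $f'_y(u)$ be the largest average of $f_{y+1}$ over the continuations of a walk $u'\le u$ to an endpoint $e_l$ with $l\in[m]\setminus\{d\}$. If there are no such continuations, put $f'_y(u)=0$. The function $f'_y$ is increasing. By \eqref{eqe} and Lemma \ref{lemcouple}, $f'_y(u)$ is at most the average of $f_{y+1}$ over the continuations of $u$ to $-e_d$, whenever these exist. Hence $V(f_{y+1})\le V(f'_y)$. Put $f_y=\min\{f'_y,\mu_y\}$. Inductively, $f'_y(u)$ is also at most the average of $1_\Delta$ over the continuations of $u$ to $-e_d$.

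If $u(z_y)\le0$, then the pointwise maximum of $u$ and the walk $0,1,0,1,\ldots$ ends at height $0$. Hence $f'_y(u)\le\min\{\kappa(y),\mu_{y+1}\}=\mu_y$. Thus $f'_y-f_y$ is increasing, vanishes outside $X_y$, and is at most $\mu_{y+1}-\mu_y$. Let $\theta$ be the largest of its averages over the walks with pattern in $X_y$ and endpoint $e_l$, for $l\in[m]\setminus\{d\}$ (and $\theta=0$ if there are no such walks). By Lemma \ref{lemcouple}, the corresponding average for the endpoint $-e_d$ is at least $\theta$. Therefore
$$V(f'_y-f_y)\le\theta V(1_{X_y})\le(\mu_{y+1}-\mu_y)\max\{0,\nu^i(X_y)-w_d(i)\}\le(\mu_{y+1}-\mu_y)\big(B_y(i)-2w_d(i)\big),$$
where we used $w_d\le w_1$. Finally, $f_i$ is a constant and $w(i)>2w_d(i)$, so $V(f_i)\le\mu_i(w(i)-2w_d(i))$. Add up these inequalities, and note that $Y=y$ with probability $\mu_{y+1}-\mu_y$ and $Y<i$ with probability $\mu_i$.
\end{proof}

We now turn to the proof of Lemma \ref{lemmain}. If some $\Phi_d$ contains $\emptyset$, then the other families are empty and we are done. Otherwise only walks with a zero contribute. Let $\pi_i$ be the number of walks from $(0,1-s)$ to $(z_i,0)$ with no earlier zero. Then
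$$\sum_l\nu_l(\Phi_l)=\sum_i\pi_i\rho(i),\qquad\text{where}\quad\rho(i)=\sum_{l=1}^m\nu^i_l(\Phi_l).$$
Put $\Gamma=\Phi_2\cup\ldots\cup\Phi_m$. If $[0,p)\notin\Gamma$, then every member of $\Gamma$ has a late element. In this case \eqref{eqdual} and \eqref{eqlate} give $\rho\le w_1$, and the sum is at most $\nu_1(\Omega)$. So we assume that $[0,p)\in\Gamma$.

For an early $i$ and disjoint $P,Q\subset[0,i)$ put
$$T(i,P,Q)=\sum_{l=1}^m\big(\nu^i_l(\Phi_l(P))+\nu^i_l(\Phi_l(Q))\big),\qquad M(i,P,Q)=\sum_{l=1}^m\big(\nu^-_l(\Phi_l(P))+\nu^+_l(\Phi_l(Q))\big).$$
Then $T(i,\emptyset,\emptyset)=2\rho(i)$. Cutting at the next early zero, we get
\begin{multline}\label{eqT}
T(i,P,Q)=\sum_{i<j<p}N_{ij}\big(T(j,P\cup[i,j),Q)+T(j,P,Q\cup[i,j))\big)\\+M(i,P,Q)+M(i,Q,P).
\end{multline}

To bound $M$, we measure how close $P$ is to being a member of $\Phi_1$. If $P\in\Phi_1$, put $\gamma(i,P)=1$. Otherwise, let $\gamma(i,P)$ be the least $\gamma\ge0$ with the following property: for every station $i'\le i$, at most a $\gamma$-fraction of the negative long walks from $i'$ to $(n,|e_1|)$ have a pattern $S$ with $P\cup S\in\Phi_1$. Such patterns $S$ lie in $[p,R]$. Clearly $\gamma$ is non-decreasing in $i$ and $P$, and it vanishes if $P\cup[p,R]\notin\Phi_1$.

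Let $\Lambda(P)$ be the up-set of the patterns that meet every $S\subset[p,R]$ with $P\cup S\in\Phi_1$. Membership in $\Lambda(P)$ depends only on the late elements, and every member of $\Gamma$ disjoint from $P$ belongs to it.

\begin{cla}\label{clalong}
Let $i$ be early, let $P,Q\subset[0,i)$ be disjoint, and put $\gamma=\gamma(i,P)$.\\
1. If $i\le j<p$ and $l\in\{0,2,\ldots,m\}$, then at most a $(1-\gamma)$-fraction of the walks from $(z_j,0)$ to $(n,e_l)$ have pattern in $\Lambda(P)$. The same holds among the positive long walks.\\
2. If $P\notin\Gamma$, then $M(i,P,Q)\le(1-\gamma)\alpha(i)+\gamma\beta(i)$.
\end{cla}

\begin{proof}
1. If $P\in\Phi_1$, then $\Lambda(P)=\emptyset$. Otherwise we may assume that $\gamma>0$ is attained at a station $i'\le i$. By mirror symmetry, exactly a $(1-\gamma)$-fraction of the positive long walks from $i'$ to $(n,e_0)$ have pattern in $\Lambda(P)$. Condition on their height at time $z_j$, which is non-negative. Both corridors in the statement lie below the resulting one, so Lemma \ref{lemcouple} applies.

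2. First, $\nu_1^-(\Phi_1(P))\le\gamma w_1^-$. This is trivial if $P\in\Phi_1$. Otherwise the walks counted change sign and so return, and \eqref{eqlate} bounds their weight by $\bar\nu_0^-(\Phi_1(P))\le\gamma w_0^+\le\gamma w_1^-$. Second, $\nu_*^+(\Gamma(Q))\le(1-\gamma)w_*^+$ by part 1. Third, since $P\notin\Gamma$, the negative long walks with pattern in $\Gamma(P)$ return. Their mirror images do not have pattern in $\Phi_1(Q)$. Hence by \eqref{eqlate}
$$\nu_*^-(\Gamma(P))+\nu_1^+(\Phi_1(Q))\le\bar\nu_1^-(\Gamma(P))+\nu_1^+(\Phi_1(Q))\le w_1^+.$$
The sum of the three bounds is $(1-\gamma)\alpha+\gamma\beta$.
\end{proof}

Let $a$ be the least integer with $[0,a)\in\Gamma$, so that $1\le a\le p$. Let $b$ be the largest integer in $[0,a)$ with $[b,p)\in\Gamma$. We define a number $\kappa(i)\in[0,1]$ for each station $i>b$.

Let $i\ge a$. We have $[0,a)\in\Phi_d$ for some $d\ge2$, and only $\Phi_d$ can have members inside $[i,R]$. Thus $\rho(i)=\nu^i_d(\Phi_d)\le w_1(i)$. Put $\kappa(i)=1-\rho(i)/w_1(i)$, with $\kappa(i)=1$ if $w_1(i)=0$. By Claim \ref{clalong},
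\begin{equation}\label{eqkappa}
\kappa(j)\ge\gamma(i,P)\qquad\text{whenever }\max\{i,a\}\le j<p\text{ and }P\subset[0,i).
\end{equation}
For $b<i<a$ put
$$\Sigma_i=\{S\subset[i,R]:[0,i)\cup(S\cap[0,p))\in\Gamma\},\qquad\kappa(i)=\frac{\bar\nu^i_1(\Sigma_i)}{w_1(i)},\qquad\gamma_i=\gamma(i,[0,i)).$$

\begin{cla}\label{claenter}
If $b<i<a$, then $\rho(i)\le(1-\gamma_i\kappa(i))w_1(i)$.
\end{cla}

\begin{proof}
All patterns in this proof lie in $[i,R]$. Since $i>b$, every such member of $\Gamma$ has a late element, and it also belongs to $\Lambda([0,i))$. Every such member of $\Phi_1$ meets all members of $\Sigma_i\cup\Gamma$. Membership in $\Sigma_i$ depends only on the early elements. So \eqref{eqdual} and \eqref{eqlate} give
$$\rho(i)\le w_1(i)-\bar\nu^i_1(\Sigma_i\cup\Gamma)+\nu^i_0(\Gamma)\le w_1(i)-\bar\nu^i_1(\Sigma_i)+\nu^i_0(\Gamma\cap\Sigma_i).$$

Split the walks into classes by fixing the part up to the last early zero $j$ and the sign of the long walk that follows. Each class lies inside or outside $\Sigma_i$. In a positive class, the $\nu^i_0$-weight of $\Gamma$ is at most $(1-\gamma_i)w_0^+(j)$ by Claim \ref{clalong}. The same bound holds in a negative class, because reflecting the part between $j$ and the first late zero only enlarges the pattern. On the other hand, the returning walks of either class have $\bar\nu^i_1$-weight $w_0^+(j)$. Hence $\nu^i_0(\Gamma\cap\Sigma_i)\le(1-\gamma_i)\bar\nu^i_1(\Sigma_i)$.
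\end{proof}

We can now define $Y$. Let $\omega,\xi$ be independent and uniform in $[0,1]$. A station $i\ge a$ is \textit{open} if $\kappa(i)<\omega$. A station with $b<i<a$ is \textit{open} if $\gamma_i\le\omega$ or $\kappa(i)<\xi$. Let $Y$ be the last open station, and put $Y=b$ if there is none. If $R+1$ is a station, then $\rho(R+1)=0$ and it is never open, so $Y\le R$. The definition of $\kappa$ and Claim \ref{claenter} give
\begin{equation}\label{eqrho}
\rho(i)\le w_1(i)\Pr[Y\ge i]\qquad\text{for all }i>b.
\end{equation}

\begin{cla}\label{clapair}
If $b<i<p$ and $P,Q\subset[0,i)$ are disjoint, then $T(i,P,Q)\le\E B_Y(i)$.
\end{cla}

\begin{proof}
Suppose first that $P$ or $Q$ lies in $\Gamma$, say $P\in\Phi_d$ with $d\ge2$. Then $i\ge a$, and $\Phi_l(Q)=\emptyset$ for $l\ne d$. Put $\Delta=\bigcup_{l\ne d}\Phi_l(P)$. By \eqref{eqdual}, $T(i,P,Q)$ is at most the left-hand side in Lemma \ref{lempeel}. For $y\ge i$ and $P'\subset[i,y)$ we have $\rho(y)=\nu^y_d(\Phi_d)$, and so \eqref{eqdual} gives
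$$\bar\nu^y_d(\Delta(P'))\le w_d(y)-\rho(y)\le\kappa(y)w_d(y).$$
Lemma \ref{lempeel}, with $\omega$ in place of $\xi$, proves the claim in this case.

In general, put $B^\omega=\E_\xi B_Y$ and define numbers $T^\omega(i,P,Q)$ by downward induction on $i$. If $P$ or $Q$ lies in $\Gamma$, put $T^\omega(i,P,Q)=B^\omega(i)$. Otherwise use the recursion \eqref{eqT}, replacing $M(i,P,Q)$ by $\beta(i)$ if $\gamma(i,P)>\omega$ and by $\alpha(i)$ if not, and treating $M(i,Q,P)$ likewise. By the first case and Claim \ref{clalong}, we have $T\le\E_\omega T^\omega$. It remains to show that $T^\omega(i,P,Q)\le B^\omega(i)$ for each fixed $\omega$, which we do by downward induction on $i$. We may assume that $P,Q\notin\Gamma$.

If $\gamma(i,P)$ and $\gamma(i,Q)$ are both at most $\omega$, then $T^\omega\le KB^\omega+2\alpha\le B^\omega$ by Lemma \ref{lemsuper}. So assume that $\gamma(i,P)>\omega$. If some station $j\ge\max\{i,a\}$ is open, then it is late by \eqref{eqkappa}. In this case $Y$ is late for every $\xi$, so $B^\omega=2w_1$, and $T^\omega\le K(2w_1)+2\beta=B^\omega$.

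We are left with the case in which $\gamma(i,P)>\omega$ and no station $j\ge\max\{i,a\}$ is open. Both conditions persist when $i$ and $P$ grow. Put
$$\Delta=\{S\subset[i,R]:P\cup(S\cap[0,p))\in\Gamma\},\qquad T'(i,P)=2w_1(i)+\nu^i_*(\Delta)-\bar\nu^i_1(\Delta).$$
We show by downward induction that $T^\omega(i,P,Q)\le T'(i,P)$ for all triples that satisfy these two conditions. Since $P\cup[p,R]\in\Phi_1$, we have $Q\notin\Gamma$. If $P\in\Gamma$, then $i\ge a$ and $Y<i$, so both sides equal $w(i)$. Otherwise $T'$ satisfies the recursion \eqref{eqT} with the two terms $M$ replaced by $\alpha+\beta$ if $P\cup[i,p)\in\Gamma$, and by $2\beta$ if not. In the first case $\gamma(i,Q)=0$. So in both cases these terms are at least the corresponding terms for $T^\omega$, which completes this induction.

Finally, let $i\le y<a$. Then $\Delta(P')\subset\Sigma_y$ for all $P'\subset[i,y)$. Moreover $\gamma_y>\omega$, so $y$ is open iff $\kappa(y)<\xi$. Apply Lemma \ref{lempeel} with $d=1$, using the numbers $\kappa(y)$ for $y<a$ and the number $1$ for $y\ge a$. It gives $T'(i,P)\le B^\omega(i)$.
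\end{proof}

Now let $i\le b$. No $P\subset[0,i)$ lies in $\Gamma$. Also $\gamma(i,P)=0$, because $P\cup[p,R]$ is disjoint from $[b,p)\in\Gamma$. Thus $M\le\alpha$ by Claim \ref{clalong}. Define a function $U_y$ on the early stations by $U_y=B_y$ above $b$ and $U_y=KU_y+2\alpha$ on $[0,b]$. By \eqref{eqT} and Claim \ref{clapair}, we have $2\rho(i)\le\E U_Y(i)$ for $i\le b$. Together with \eqref{eqrho}, this shows that for some $y\in[b,R]$
$$\sum_l\nu_l(\Phi_l)\le\frac12\sum_{i\le b}\pi_iU_y(i)+\sum_{b<i\le y}\pi_iw_1(i).$$

Suppose that $y$ is early and $\nu^i(X_y)\ge w_1(i)$ whenever $b<i\le y$. Then $U_y=\tilde B_y$ by \eqref{eqrec}, and the right-hand side is at most $\sum_{i\le y}\pi_i\nu^i(X_y)=\nu(X_y)$. In all other cases Lemma \ref{lemsuper} gives $U_y\le B_y=2w_1$ on $[0,b]$, and the right-hand side is at most $\sum_i\pi_iw_1(i)\le\nu_1(\Omega)$. This proves Lemma \ref{lemmain}, and with it Theorem \ref{thmmain}.

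\end{document}
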